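\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\No}[1]{\left\|#1\right\|}
\DeclareMathOperator{\osc}{osc}

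\title{A short proof of the {\sl a priori} estimates for supersolutions of BSDEs in general filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bouchard, Possama\"i, Tan and Zhou showed that, in any filtration satisfying the usual conditions, the $\Lb^p$-norms of all the components of a l\`adl\`ag supersolution of a BSDE are controlled by that of its first component. We give a proof of this theorem which takes about one page, makes no use of It\^o's formula, and is the same for all $p$. It relies only on the stopping theorem and the Burkholder--Davis--Gundy inequalities, applied on short time intervals. We also obtain their stability estimate for the difference of two supersolutions, with an exponent which is better for $p<2$ and optimal for every $p$.

\vspace{3mm}
\noindent{\bf Key words:} Backward SDE, supersolution, {\sl a priori} estimates, Garsia--Neveu lemma.

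\vspace{3mm}
\noindent{\bf MSC Classification (2020):} 60H10, 60G44.
\end{abstract}

\section{Introduction}

A supersolution of a backward stochastic differential equation (BSDE) with terminal condition $\xi$ and generator $g$ is a quadruple of processes $(Y,Z,M,K)$ such that
\begin{equation}\label{eq:BSDE}
Y_t=\xi-\int_t^Tg_s(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s-\int_t^TdM_s+K_T-K_t,\quad t\in[0,T],\ \Pb\text{-a.s.},
\end{equation}
where $W$ is a Brownian motion, $M$ is a martingale orthogonal to $W$, and $K$ is predictable and non-decreasing. The notion goes back to El Karoui, Peng and Quenez \cite{ekpq}, who worked in a Brownian filtration, where $M$ vanishes. It underlies reflected BSDEs \cite{ekkppq}, constrained BSDEs \cite{cks}, the non-linear Doob--Meyer decomposition \cite{peng} and second order BSDEs \cite{stz,ptz}. In these problems a bound on $Y$ usually comes from a representation as a value function, and one has to turn it into a bound on $(Z,M,K)$.

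\vspace{0.5em}
The classical tool for this purpose is It\^o's formula. When the filtration is not quasi left-continuous, $M$ and $K$ may jump simultaneously, and the formula produces a bracket $[M,K]$ which is awkward to handle for $p\neq2$. Bouchard, Possama\"i, Tan and Zhou \cite{bptz} overcame this difficulty and proved the $\Lb^p$-estimate for all $p>1$, with no continuity assumption on the filtration or on $K$. Their argument has three stages.

\vspace{0.5em}
(i) The process $K$ is estimated in terms of $(Y,Z)$ by an inequality of Meyer \cite{meyer}, which they extend to strong supermartingales by using Mertens' construction.

\vspace{0.5em}
(ii) The bracket of $Y$ is estimated in terms of $Y$ and of integrals against $K$ and the martingale part. For $p\ge2$, this uses It\^o's formula for l\`adl\`ag processes. For $p<2$, it uses an It\^o-type inequality for $|Y|^p$ and further estimates adapted from Kruse and Popier \cite{kp}.

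\vspace{0.5em}
(iii) These bounds are combined, separately in the two ranges of $p$, by tuning an exponential weight and several Young inequalities.

\vspace{0.5em}
The same scheme is followed by Popier and Zhou \cite{pz} for monotone generators. For $p=2$, see also the estimates for reflected BSDEs of Grigorova et al.\ \cite{giooq} and of Possama\"i and Rodrigues \cite{pr}.

\vspace{0.5em}
The purpose of this note is to show that stage (ii) can be dropped altogether, and that stage (iii) then reduces to one line. Indeed, once $K$ is under control, so is the martingale part of $Y$, since it can be read off from \eqref{eq:BSDE}. The Burkholder--Davis--Gundy inequality then gives back $Z$ and $M$. This looks circular, as $Z$ also enters the drift. However, on an interval of length $h$ it does so with a factor $\sqrt h$, and it can be absorbed. The bracket $[M,K]$ never appears. As for stage (i), we prove the inequality that we need directly, by stopping $K$ just before it exceeds a given level.

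\vspace{0.5em}
The tools are all classical, and only the way of combining them is, as far as we know, new. The idea of controlling $K$ by a supermartingale inequality is that of \cite{bptz}. Lemma \ref{lem:GN} below is a form of Meyer's inequality, and its proof is the level-crossing argument of the Garsia--Neveu lemma, see \cite{garsia}, \cite[VI.99]{dm} and \cite{llp}. Inequalities of this type have been used for BSDEs in \cite{bek} and, without right-continuity, in \cite{giooq}. Working on short intervals is a standard device for equations without the term $K$. In particular, Delbaen and Tang \cite{dt} combine it with the Burkholder--Davis--Gundy inequalities to solve BSDEs driven by continuous martingales in $\Lb^p$.

\vspace{0.5em}
Section \ref{sec:sol} contains the complete proof of the main theorem of \cite{bptz}, which is our Theorem \ref{th:main1}. In Section \ref{sec:diff}, we deduce a sharp form of their estimate for the difference of two supersolutions. Local supersolutions are discussed in Section \ref{sec:side}. The Appendix contains a lemma and an example which only concern Section \ref{sec:diff}.

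\vspace{0.5em}
\noindent{\bf Notations.} We fix $T>0$, $p\in[1,\infty)$, and a complete probability space $(\Omega,\Fc,\Pb)$ with a filtration $\F=(\Fc_t)_{0\le t\le T}$ satisfying the usual conditions. The process $W$ is a $d$-dimensional $\F$-Brownian motion, and $Z\star W:=\int_0^\cdot Z_s\cdot dW_s$. We write $|\cdot|$ for the Euclidean norm and $\No{\cdot}_p$ for the norm of $\Lb^p$. For a process $U$, we set
$$U^*:=\sup_{t\le T}|U_t|,\qquad \osc(U):=\sup_{s,t\le T}|U_t-U_s|.$$
Stochastic integrals and brackets of c\`adl\`ag semimartingales start from $0$. For $\alpha\ge0$, we use the following spaces.
\begin{itemize}
\item $\Sb^p$ consists of the real adapted l\`adl\`ag processes $Y$ with $\No{Y}_{\Sb^p}:=\No{Y^*}_p<\infty$.
\item $\Hb^{p,\alpha}$ consists of the $\R^d$-valued predictable processes $Z$ with
$$\No{Z}_{\Hb^{p,\alpha}}:=\Big\|\Big(\int_0^Te^{\alpha s}|Z_s|^2ds\Big)^{1/2}\Big\|_p<\infty,$$
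and $\Hb^{p,\alpha}_1$ is its analogue for real progressively measurable processes.
\item $\Mb^{p,\alpha}$ consists of the c\`adl\`ag martingales $M$ with $M_0=0$ which are orthogonal to $W$, that is $[M,W]=0$, and satisfy
$$\No{M}_{\Mb^{p,\alpha}}:=\Big\|\Big(\int_0^Te^{\alpha s}d[M]_s\Big)^{1/2}\Big\|_p<\infty.$$
\item $\Ib^{p,\alpha}_+$ consists of the non-decreasing predictable processes $K$ with $K_0=0$ and
$$\No{K}_{\Ib^{p,\alpha}}:=\Big\|\int_0^Te^{\alpha s/2}dK_s\Big\|_p<\infty.$$
Their paths are l\`adl\`ag, and need not be right- or left-continuous.
\end{itemize}
We omit $\alpha$ when it is $0$, so that for instance $\No{K}_{\Ib^p}=\No{K_T}_p$. Each weighted norm lies between the unweighted one and $e^{\alpha T/2}$ times the unweighted one.

\section{{\it A priori} estimates}

We work under the hypotheses of \cite{bptz}, except that $p=1$ is allowed. We write $g^0_t:=g_t(0,0)$.

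\begin{Assumption}\label{assum}
The variable $\xi\in\Lb^p$ is $\Fc_T$-measurable, $g(y,z)$ is progressively measurable for each $(y,z)\in\R\times\R^d$, and $g^0\in\Hb^p_1$. There are constants $L_y,L_z\ge0$ such that, identically,
$$|g_t(y,z)-g_t(y',z')|\le L_y|y-y'|+L_z|z-z'|.$$
\end{Assumption}

\begin{Definition}
A supersolution is an element $(Y,Z,M,K)$ of $\Sb^p\times\Hb^p\times\Mb^p\times\Ib^p_+$ satisfying \eqref{eq:BSDE}.
\end{Definition}

\subsection{Estimates for the solution}\label{sec:sol}

\begin{Theorem}\label{th:main1}
Let Assumption \ref{assum} hold and let $\alpha\ge0$. There is a constant $C$, depending only on $(p,\alpha,T,L_y,L_z)$, such that every supersolution satisfies
$$\No{Z}^p_{\Hb^{p,\alpha}}+\No{M}^p_{\Mb^{p,\alpha}}+\No{K}^p_{\Ib^{p,\alpha}}\le C\Big(\No{Y}^p_{\Sb^p}+\No{g^0}^p_{\Hb^{p,\alpha}_1}\Big).$$
\end{Theorem}

For $p>1$, this is \cite[Theorem 2.1]{bptz}. The term $\No{\xi}_p^p$ which appears there on the right-hand side is not needed, since $\xi=Y_T$. We first list the results that the proof takes for granted.

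\begin{Remark}\label{rem:facts}
(i) {\it The stopping theorem}, see \cite[Sections I.1 and I.2]{js}. Let $N$ be a c\`adl\`ag martingale with $N^*\in\Lb^1$. Then $\E[N_T-N_\tau]=0$ for every stopping time $\tau\le T$. Moreover, $\E[(N_\sigma-N_{\sigma-})\1_{\{\sigma\le T\}}]=0$ for every predictable time $\sigma>0$, that is, for every positive stopping time whose graph is a predictable set.

\vspace{0.5em}
(ii) {\it The Burkholder--Davis--Gundy inequalities}, see \cite[Chapter VII]{dm}. There is a constant $b_p$ such that, for every c\`adl\`ag local martingale $N$ with $N_0=0$,
\begin{equation}\label{eq:BDG}
b_p^{-1}\No{N^*}_p\le\big\|[N]_T^{1/2}\big\|_p\le b_p\No{N^*}_p.
\end{equation}
\end{Remark}

The next lemma deals with the case without a generator.

\begin{Lemma}\label{lem:GN}
Let $K\in\Ib^p_+$, and let $N$ be a c\`adl\`ag martingale with $N_0=0$ and $N^*\in\Lb^p$. Then
$$\No{K_T}_p+\big\|[N]_T^{1/2}\big\|_p\le c_p\No{\osc(N-K)}_p,\quad\text{where } c_p:=p+(p+1)b_p.$$
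\end{Lemma}

\begin{proof}
Set $X:=N-K$ and $\zeta:=\osc(X)$. Fix $\lambda\ge0$, and let
$$\tau:=\inf\{t:K_t>\lambda\}\wedge T,\qquad B:=\{K_\tau>\lambda\}.$$
Note that $\tau>0$ on $B$. For a l\`adl\`ag process $U$, let $U^\circ:=U_{\tau-}\1_B+U_\tau\1_{B^c}$ be its value just before $K$ exceeds $\lambda$. Then $K^\circ\le\lambda$, and $X^\circ=X_T$ on $\{K_T\le\lambda\}$. Hence
$$(K_T-\lambda)^+\le K_T-K^\circ=(N_T-N^\circ)-(X_T-X^\circ)\le (N_T-N^\circ)+\zeta\1_{\{K_T>\lambda\}}.$$
The stopping time $\sigma$ equal to $\tau$ on $B$ and to $+\infty$ on $B^c$ is predictable, because its graph is $\{K>\lambda\}\cap[\![0,\tau]\!]$. By the stopping theorem, $N_T-N^\circ=(N_T-N_\tau)+(N_\sigma-N_{\sigma-})\1_{\{\sigma\le T\}}$ has mean zero. Therefore
$$\E\big[(K_T-\lambda)^+\big]\le\E\big[\zeta\1_{\{K_T>\lambda\}}\big].$$
Integrating against $p(p-1)\lambda^{p-2}d\lambda$ on $(0,\infty)$, or taking $\lambda=0$ if $p=1$, we obtain
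$$\E\big[K_T^p\big]\le p\,\E\big[\zeta K_T^{p-1}\big]\le p\No{\zeta}_p\No{K_T}_p^{p-1}.$$
As $K_T\in\Lb^p$, this gives $\No{K_T}_p\le p\No{\zeta}_p$. Finally, $N=X-X_0+K$, so that $N^*\le\zeta+K_T$, and \eqref{eq:BDG} yields $\|[N]_T^{1/2}\|_p\le(p+1)b_p\No{\zeta}_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Set $N:=Z\star W+M$ and $R:=2Y^*+\int_0^T(|g^0_s|+L_y|Y_s|)\,ds$. By \eqref{eq:BSDE} and the orthogonality of $M$ and $W$,
\begin{equation}\label{eq:two}
N-K=Y-Y_0-\int_0^\cdot g_s(Y_s,Z_s)\,ds,\qquad [N]=\int_0^\cdot|Z_s|^2ds+[M].
\end{equation}
In particular, $N$ is a martingale with $N^*\in\Lb^p$, by \eqref{eq:BDG}. Let $n$ be the smallest positive integer such that $n\ge4c_p^2L_z^2T$, and let $t_i:=iT/n$. For $1\le i\le n$, define
$$N^{(i)}:=N_{\cdot\wedge t_i}-N_{\cdot\wedge t_{i-1}},\qquad K^{(i)}:=K_{\cdot\wedge t_i}-K_{\cdot\wedge t_{i-1}},\qquad Q_i:=[N^{(i)}]_T^{1/2}.$$
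By \eqref{eq:two}, Assumption \ref{assum} and the Cauchy--Schwarz inequality,
$$\osc\big(N^{(i)}-K^{(i)}\big)\le R+L_z\int_{t_{i-1}}^{t_i}|Z_s|\,ds\le R+L_z\sqrt{T/n}\;Q_i\le R+\frac{Q_i}{2c_p}.$$
Lemma \ref{lem:GN}, applied to $(N^{(i)},K^{(i)})$, thus gives
$$\big\|K^{(i)}_T\big\|_p+\No{Q_i}_p\le c_p\No{R}_p+\tfrac12\No{Q_i}_p.$$
The last term is finite, and we move it to the left-hand side. Since $K_T=\sum_iK^{(i)}_T$ and $[N]_T^{1/2}\le\sum_iQ_i$, summing over $i$ leads to
\begin{equation}\label{eq:explicit}
\No{K_T}_p+\big\|[N]_T^{1/2}\big\|_p\le 2nc_p\No{R}_p\le 2nc_p\Big((2+L_yT)\No{Y}_{\Sb^p}+\sqrt T\,\No{g^0}_{\Hb^p_1}\Big).
\end{equation}
By \eqref{eq:two}, each of $\No{Z}_{\Hb^{p,\alpha}}$, $\No{M}_{\Mb^{p,\alpha}}$ and $\No{K}_{\Ib^{p,\alpha}}$ is at most $e^{\alpha T/2}$ times the left-hand side of \eqref{eq:explicit}. This proves the theorem.
\end{proof}

\subsection{Difference of solutions and stability}\label{sec:diff}

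For $i=1,2$, let $(\xi^i,g^i)$ satisfy Assumption \ref{assum}, let $(Y^i,Z^i,M^i,K^i)$ be an associated supersolution, and set $N^i:=Z^i\star W+M^i$. We write $\delta Y:=Y^1-Y^2$, and similarly for the other objects.

The process $\delta(M-K)$ is only l\`adl\`ag, so we have to specify its bracket. For a l\`adl\`ag process $U$, let $U_+$ be the process of its right limits, with $U_{T+}:=U_T$. If $U_+$ is a semimartingale, we set $[U]:=|U_{0+}-U_0|^2+[U_+]$. As in \cite{bptz}, a jump at time $s$ then contributes $|U_{s+}-U_{s-}|^2$. We define $\No{U}_{\Mb^{p,\alpha}}$ from this bracket by the same formula as for martingales.

\begin{Theorem}\label{th:main2}
Let $\alpha\ge0$ and $\Lambda:=\sum_{i=1}^2\big(\No{Y^i}_{\Sb^p}+\No{g^i(0,0)}_{\Hb^{p,\alpha}_1}\big)$. There is a constant $C$, depending only on $(p,\alpha,T,L_y,L_z)$, such that
$$\No{\delta Z}^p_{\Hb^{p,\alpha}}+\No{\delta(M-K)}^p_{\Mb^{p,\alpha}}\le C\,\Lambda^{p/2}\No{\delta Y}_{\Sb^p}^{p/2}.$$
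\end{Theorem}

In \cite[Theorem 2.2]{bptz}, the same quantity is bounded by
$$\No{\delta\xi}_p^p+\No{\delta Y}^p_{\Sb^p}+\No{\delta Y}_{\Sb^p}^{\frac p2\wedge(p-1)}+\No{\delta g(Y^1,Z^1)}^p_{\Hb^{p,\alpha}_1},$$
times a constant which depends on the norms of the two sets of data and of $Y^1,Y^2$. Theorem \ref{th:main2} implies this, since $x^{p/2}\le x^p+x^{\frac p2\wedge(p-1)}$ for $x\ge0$. Example \ref{ex} shows that the exponent $p/2$ cannot be increased. As in \cite{bptz}, and as in the convergence theorem of Barlow and Protter \cite{bp}, the proof starts by expanding the square of the difference. Lemma \ref{lem:abel} allows us to do so for $p<2$ as well.

\begin{proof}
Set $X:=(\delta Y)_+$ and $D:=(\delta Y)^*$, so that $X^*\le D$. By \eqref{eq:BSDE}, $X=\delta Y_0+\delta N+A$, where
$$A:=\int_0^\cdot\big(g^1_s(Y^1_s,Z^1_s)-g^2_s(Y^2_s,Z^2_s)\big)ds-(\delta K)_+$$
is c\`adl\`ag and adapted, with total variation at most $V:=\sum_{i=1}^2\big(K^i_T+\int_0^T|g^i_s(Y^i_s,Z^i_s)|\,ds\big)$. Since $\delta Z\star W$ is continuous and orthogonal to $\delta M$,
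\begin{equation}\label{eq:split}
[\delta Y]_T=\int_0^T|\delta Z_s|^2ds+[\delta(M-K)]_T.
\end{equation}
Let $\widetilde N$ be the local martingale associated with $(X,\delta N)$ by Lemma \ref{lem:abel}. Integration by parts gives
$$[\delta Y]_T=|X_0-\delta Y_0|^2+X_T^2-X_0^2-2\int_0^TX_{s-}\,d(A+\delta N)_s\le D\big(5D+2V+4\widetilde N^*\big).$$
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\E\Big[[\delta Y]_T^{p/2}\Big]\le\No{D}_p^{p/2}\,\big\|5D+2V+4\widetilde N^*\big\|_p^{p/2}.
\end{equation}
Now $\No{D}_p\le\Lambda$, while $\No{V}_p\le C\Lambda$ by Assumption \ref{assum} and Theorem \ref{th:main1}. Moreover, \eqref{eq:BDG}, the bound $[\widetilde N]_T^{1/2}\le[\delta N]_T^{1/2}\le[N^1]_T^{1/2}+[N^2]_T^{1/2}$ and \eqref{eq:explicit} imply that $\|\widetilde N^*\|_p\le C\Lambda$. The result then follows from \eqref{eq:split} and \eqref{eq:CS}, the weights costing a factor $e^{p\alpha T/2}$.
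\end{proof}

\section{Side remark}\label{sec:side}

The integrability of $(Z,M,K)$ served only to justify the stopping theorem and the cancellation of finite terms, and it is enough to assume it locally. Let us call $(Y,Z,M,K)$ a local supersolution if it satisfies \eqref{eq:BSDE} and if there are non-decreasing stopping times $\tau_k\le T$, with $\Pb[\tau_k=T]\to1$, such that
$$\big(Y_{\cdot\wedge\tau_k},\,Z\1_{[\![0,\tau_k]\!]},\,M_{\cdot\wedge\tau_k},\,K_{\cdot\wedge\tau_k}\big)\in\Sb^p\times\Hb^p\times\Mb^p\times\Ib^p_+,\quad k\ge1.$$
The following should be compared with \cite[Proposition 2.1]{bptz}.

\begin{Proposition}
Under Assumption \ref{assum}, a local supersolution such that $Y\in\Sb^p$ is a supersolution.
\end{Proposition}

\begin{proof}
The stopped quadruple is a supersolution with terminal condition $Y_{\tau_k}$ and generator $g\1_{[\![0,\tau_k]\!]}$. Thus $\No{K_{\tau_k}}_p+\|[N]_{\tau_k}^{1/2}\|_p$ is bounded by the right-hand side of \eqref{eq:explicit}, which does not depend on $k$. By monotone convergence, $K_T$ and $[N]_T^{1/2}$ belong to $\Lb^p$. In view of \eqref{eq:two} and \eqref{eq:BDG}, $Z\in\Hb^p$ and $M\in\Mb^p$.
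\end{proof}

\appendix

\section{Appendix}

The inequalities \eqref{eq:BDG} do not extend to exponents below $1$ for martingales with jumps, so that they cannot be applied with the exponent $p/2$ when $p<2$. In Section \ref{sec:diff}, we use instead the following summation by parts, a classical device in the theory of martingale inequalities. Much more general moment bounds for stochastic integrals, valid for exponents below $1$, can be found in Friz and Zorin-Kranich \cite[Theorem 1.1]{fzk}.

\begin{Lemma}\label{lem:abel}
Let $X$ be a c\`adl\`ag adapted process and $N$ a c\`adl\`ag local martingale. There is a c\`adl\`ag local martingale $\widetilde N$ such that $\widetilde N_0=0$, $[\widetilde N]_T\le[N]_T$ and
$$\Big|\int_0^TX_{s-}\,dN_s\Big|\le2X^*\widetilde N^*.$$
\end{Lemma}

\begin{proof}
Let $S_t:=\sup_{s\le t}|X_s|$ and $\widetilde N:=\int_0^\cdot(X_{s-}/S_{s-})\,dN_s$, with $0/0:=0$. The integrand is predictable and bounded by $1$, so that $[\widetilde N]_T\le[N]_T$. Since $S$ is c\`adl\`ag and non-decreasing, integration by parts \cite[Proposition I.4.49]{js} gives
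$$\int_0^TX_{s-}\,dN_s=\int_0^TS_{s-}\,d\widetilde N_s=S_T\widetilde N_T-\int_{(0,T]}\widetilde N_s\,dS_s.$$
Both terms on the right-hand side are at most $X^*\widetilde N^*$ in absolute value.
\end{proof}

We close with the example announced after Theorem \ref{th:main2}.

\begin{Example}\label{ex}
Take $d=1$, $g^1=g^2=0$, $M^1=M^2=0$ and $\eps\in(0,1)$. Let $(Y^2_t,Z^2_t,K^2_t):=(-t,0,t)$ and
$$Y^1_t:=-t+\eps^2\sin(W_t/\eps),\qquad Z^1_t:=\eps\cos(W_t/\eps),\qquad K^1_t:=\int_0^t\Big(1+\tfrac12\sin(W_s/\eps)\Big)ds.$$
By It\^o's formula, these are two supersolutions, with $\xi^i:=Y^i_T$. We have $\Lambda\le2T+1$ and $|\delta\xi|\le(\delta Y)^*\le\eps^2$. On the other hand, $\E[\cos^2(W_s/\eps)]=(1+e^{-2s/\eps^2})/2\ge1/2$, and $\sqrt x\ge x/\sqrt T$ for $x\in[0,T]$. Hence
$$\No{\delta Z}_{\Hb^p}\ge\eps\,\E\Big[\Big(\int_0^T\cos^2(W_s/\eps)\,ds\Big)^{1/2}\Big]\ge\frac{\eps\sqrt T}{2}.$$
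Letting $\eps\to0$, we see that Theorem \ref{th:main2} fails if $\No{\delta Y}_{\Sb^p}^{p/2}$ is replaced by $\No{\delta Y}_{\Sb^p}^{q}$ with $q>p/2$. This remains so if $\No{\delta\xi}_p^p$ and $\No{\delta g(Y^1,Z^1)}^p_{\Hb^{p}_1}$ are added to the right-hand side.
\end{Example}

\end{document}
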